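\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}

\title[Preserving and prescribing invariant manifolds]{A conservative Franks lemma that preserves and prescribes invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

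{\small
\noindent\textsc{R\'esum\'e.} Le lemme de Franks isotopique de Gourmelon modifie la diff\'erentielle le long d'une orbite p\'eriodique sans d\'eplacer ses vari\'et\'es invariantes fortes hors d'un petit voisinage. Nous l'\'etablissons pour les diff\'eomorphismes $C^1$ qui pr\'eservent un volume ou une forme symplectique, en toute codimension, avec la m\^eme taille de perturbation et sans trou spectral aux temps interm\'ediaires. Si les valeurs propres les plus contractantes ont m\^eme module \`a un instant de l'isotopie, on peut de plus choisir librement le drapeau des vari\'et\'es stables fortes correspondantes dans une classe d'isotopie.

\medskip
\noindent\textsc{Abstract.} Gourmelon's isotopic Franks lemma changes the derivative along a periodic orbit without moving its strong invariant manifolds outside a small neighbourhood. We prove it for $C^1$ diffeomorphisms that preserve a volume or a symplectic form, with the same size of perturbation. This includes manifolds of codimension one, for which an obstruction had been suspected. No spectral gap is needed at the intermediate times of the isotopy. If the most contracting eigenvalues have equal moduli at some time, then the corresponding flag of strong stable manifolds can moreover be chosen freely within an isotopy class, in any dimension.
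}

\section{Introduction}

Many constructions in $C^1$ dynamics start with linear algebra above a periodic orbit. They are turned into perturbations of the diffeomorphism by Franks' lemma \cite{Fr}: a small change of the derivative along the orbit is induced by a $C^1$-small change of the map, supported as close to the orbit as one wishes. Volume-preserving and symplectic versions can be found in \cite{BCF,Te}. The lemma does not say what becomes of the invariant manifolds of the orbit, so the connections they carry may be lost.

Gourmelon \cite{G1,G2} solved this problem for dissipative diffeomorphisms. Suppose that the new derivative is joined to the old one by a path along which the strong stable and unstable directions of some dimensions exist at every time. Then the corresponding local manifolds can be kept unchanged outside a small neighbourhood of the orbit, and the size of the perturbation is almost the radius of the path. Together with the paths of cocycles built by Bochi and Bonatti \cite{BB}, this is the usual way to perturb inside a homoclinic class; see \cite{DGWY} for a recent instance.

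Two extensions are announced without proof in \cite[\S7]{G1}. Each has since been obtained in part.

The first concerns conservative maps. The announcement excludes manifolds of codimension one, for which it points to a likely obstruction. Buzzi, Crovisier and Fisher \cite[Theorem 3.3]{BCF} proved a volume-preserving and symplectic statement for paths of hyperbolic cocycles. It keeps a given homoclinic relation, by correcting individual orbits, but it does not keep the manifolds. It gives a perturbation of size $\varepsilon$ from a path of radius $\varepsilon/2$.

The second consists in choosing the position of the strong stable manifolds. Bonatti and Shinohara \cite{BS} did this for dissipative maps and a two-dimensional stable direction that can be deformed to a homothety. They left higher dimensions open, and they noted that their perturbation may move the unstable manifold when the angle between the stable and unstable directions is small.

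We prove both extensions, in all dimensions and in the three settings at once. The suspected obstruction does not exist. The hypothesis on the path is also weaker than that of \cite{G1,G2}. The proof does not use Gourmelon's theorem, and gives a short new proof of it.

\subsection{Statement of results}

Let $M$ be a compact Riemannian manifold of dimension $d$. The symbol $\omega$ stands for a smooth volume form, for a smooth symplectic form, or for no structure at all (the \emph{dissipative case}). The group of $C^1$ diffeomorphisms preserving $\omega$ is $\Diff^1_\omega(M)$. The distance $d_{C^1}(f,g)$ is the supremum, over unit vectors $v$, of the distances in $TM$ between $Df^{\pm1}(v)$ and $Dg^{\pm1}(v)$.

Fix $f\in\Diff^1_\omega(M)$ and a point $P$ of period $p$, with orbit $\Orb_P$. Let $V$ be the disjoint union of the spaces $V_n=T_{f^n(P)}M$, $n\in\ZZ/p\ZZ$, each with its norm and its constant form $\omega$. We write $0$ for the zero section and $B(r)$ for the union of the closed balls of radius $r$. A \emph{subspace} of $V$ is a family of subspaces of the $V_n$ of equal dimension. An \emph{automorphism} is a family of linear isomorphisms $V_n\to V_n$, and a \emph{cocycle} is a family of linear isomorphisms $V_n\to V_{n+1}$.

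The \emph{eigenvalues} $\lambda_1,\dots,\lambda_d$ of a cocycle $A$ are those of $A^p|_{V_0}$, ordered by increasing moduli. Suppose that $|\lambda_i|<1$, and that $i=d$ or $|\lambda_i|<|\lambda_{i+1}|$. Then the invariant subspace associated with $\lambda_1,\dots,\lambda_i$ is the \emph{$i$-strong stable direction}. When the derivative of $f$ has such a direction, the orbit has a strong stable manifold $W^{ss,i}(f)$ tangent to it. This manifold is $C^1$, it is $C^\infty$ if $f$ is, and its germ is the only invariant $C^1$ germ with that tangent space \cite{HPS}.

A \emph{local $i$-strong stable manifold} is a union $\Delta\subset W^{ss,i}(f)$ of $p$ disjoint compact $C^1$ discs of dimension $i$, each with a point of $\Orb_P$ in its interior, such that $f(\Delta)\subset\Delta$. These sets exhaust $W^{ss,i}(f)$. The unstable objects, such as $W^{uu,j}(f)$, are the stable objects of $f^{-1}$.

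A \emph{path} is a continuous family $(A_t)_{t\in[0,1]}$ of $\omega$-preserving cocycles such that $A_0$ is the derivative of $f$ along $\Orb_P$. Its \emph{radius} is
\[
R=\max_{t}\max\bigl\{\|A_t-A_0\|,\ \|A_t^{-1}-A_0^{-1}\|\bigr\}.
\]

\begin{definition}\label{d.carry}
Let $I,J\subset\{1,\dots,d\}$. The path \emph{carries} $(I,J)$ if there are $A_t$-invariant subspaces $E^i_t$ ($i\in I$) and $F^j_t$ ($j\in J$), of dimensions $i$ and $j$ and continuous in $t$, such that:
\begin{itemize}
\item[(a)] $E^i_t$ increases with $i$, and $F^j_t$ increases with $j$;
\item[(b)] the eigenvalues of $A_t$ have moduli less than $1$ on $E^i_t$ and greater than $1$ on $F^j_t$;
\item[(c)] for $t=0$ and $t=1$, these are the strong stable and strong unstable directions;
\item[(d)] in the symplectic case, the rank of $\omega$ on each $E^i_t\times F^j_t$ is independent of $t$.
\end{itemize}
\end{definition}

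The hypothesis of \cite{G1,G2} is that the strong directions exist for all $t$. It implies Definition~\ref{d.carry}. In particular the rank in (d) is then $\min(i,j)$, because $\omega$ pairs the generalized eigenspace of $\lambda$ with that of $\lambda^{-1}$. Our definition also lets the eigenvalues on $E^i_t$ meet and cross the other ones. Neither hypothesis asks for hyperbolicity.

\begin{theorem}\label{t.main}
Let $f\in\Diff^1_\omega(M)$, let $P$ be a periodic point, and let $(A_t)$ be a path of radius $R$ that carries $(I,J)$. Take
\begin{itemize}
\item a number $\delta>R$ and a neighbourhood $U$ of $\Orb_P$,
\item local strong stable manifolds $\Delta^i$, $i\in I$, and local strong unstable manifolds $\Gamma^j$, $j\in J$, of those dimensions.
\end{itemize}
Then there are $g,\Phi\in\Diff^1_\omega(M)$ such that:
\begin{enumerate}
\item $d_{C^1}(f,g)<\delta$, and $g^{\pm1}=f^{\pm1}$ on $\Orb_P$ and outside $U$;
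\item the derivative of $g$ along $\Orb_P$ is $A_1$;
\item $\Phi$ is the identity on $\Orb_P$ and outside $U$, each $\Phi(\Delta^i)$ is a local $i$-strong stable manifold for $g$, and each $\Phi(\Gamma^j)$ is a local $j$-strong unstable manifold for $g$.
\end{enumerate}
If $f$ is $C^\infty$, then $g$ can be taken $C^\infty$.
\end{theorem}

By (3), the local manifolds of $f$ and $g$ coincide outside $U$.

\begin{remark}\label{r.size}
Let $W^{ss,i}_\varrho(f)$ be the set of points at distance less than $\varrho$ from the orbit inside $W^{ss,i}(f)$. (The inequality is strict, as in \cite[Theorem 2]{G2}.) Given compact subsets $K_i$ of the manifolds $W^{ss,i}_\varrho(f)\setminus\Orb_P$, the proof also gives $K_i\subset W^{ss,i}_\varrho(g)$, and likewise on the unstable side. This is the form of the conclusion in \cite[Theorem 1]{G1}.
\end{remark}

We now turn to the strong stable manifolds of dimension less than $k=\min I$. Let $I'$ be the set of integers $l<k$ such that $A_1$ has an $l$-strong stable direction. The \emph{orbit space}
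\[
\cQ=\bigl(W^{ss,k}(f)\setminus\Orb_P\bigr)/f
\]
is a compact $C^1$ manifold, with projection $\pi$. A \emph{flag} in $\cQ$ is a nested family $\Sigma=(\Sigma^l)_{l\in I'}$ of closed $C^1$ submanifolds with $\dim\Sigma^l=l$. Its \emph{isotopy class} is its orbit under the group $\Diff^1_0(\cQ)$ of diffeomorphisms isotopic to the identity. If the manifolds $W^{ss,l}(f)$, $l\in I'$, exist, they project to the \emph{flag of $f$}.

\begin{theorem}\label{t.flex}
Let $(A_t)$ carry $(I,J)$, with $I\neq\emptyset$. Assume that, at some time $t_*$, all the eigenvalues of $A_{t_*}$ on $E^k_{t_*}$ have the same modulus. Then there is an isotopy class $\cC$ of flags in $\cQ$ with the following property. For every $\Sigma\in\cC$ and all $\delta$, $U$, $\Delta^i$, $\Gamma^j$ as in Theorem~\ref{t.main}, there are $g,\Phi\in\Diff^1_\omega(M)$ that satisfy {\rm(1)--(3)} and
\begin{enumerate}
\item[(4)] $W^{ss,l}(g)\cap(\Delta^k\setminus U)=\pi^{-1}(\Sigma^l)\cap(\Delta^k\setminus U)$ for all $l\in I'$.
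\end{enumerate}
If the families $E^i_t$, $F^j_t$ can be completed so that the path carries $(I\cup I',J)$, then one can take for $\cC$ the class of the flag of $f$.
\end{theorem}

Thus the manifolds of dimension less than $k$ are prescribed, while those with dimensions in $I$ and $J$ are preserved. The size of the perturbation is still the radius of the path, whatever the angles. The first assertion makes no assumption on the spectrum inside $E^k_t$ for $t\neq t_*$.

\subsection{Statement of the main propositions}

The theorems rest on two local statements. In both, $E^i$ ($i\in I$) and $F^j$ ($j\in J$) are strong stable and strong unstable directions of $A_0$.

\begin{proposition}[Straightening]\label{p.chart}
For some $r_0>0$ there is an $\omega$-preserving $C^1$ embedding $\Theta\colon B(r_0)\to M$ that sends $0\in V_n$ to $f^n(P)$, is tangent to the identity there, and maps $E^i\cap B(r_0)$ into $W^{ss,i}(f)$ and $F^j\cap B(r_0)$ into $W^{uu,j}(f)$. It can be taken $C^\infty$ if $f$ is.
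\end{proposition}

\begin{proposition}[Extension]\label{p.ext}
Let $k=\min I$. There are $c_0,\eta_0>0$ with the following property. Let $\xi$ be a $C^1$ diffeomorphism of $E^k$, equal to the identity on $0$ and outside $B(\rho)$, with $D\xi(0)=\Id$ and $\|D\xi-\Id\|\le\eta\le\eta_0$. Then $\xi$ extends to an $\omega$-preserving $C^1$ diffeomorphism $\tilde\xi$ of $V$ such that:
\begin{itemize}
\item $\tilde\xi$ preserves every $E^i$, and is the identity on every $F^j$ and outside $B(c_0\rho)$;
\item $D\tilde\xi(0)=\Id$ and $\|D\tilde\xi-\Id\|\le c_0\eta$.
\end{itemize}
\end{proposition}

The difficulty in both is to lose no derivative. For instance, the cotangent lift of a $C^1$ diffeomorphism is only continuous.

Several ideas below come from earlier work. Following a path by small steps at nested scales is the scheme of \cite{G1}, also used in \cite{BCF}. Spending a long time in a homothetic region in order to realize a large isotopy is the method of \cite{BD,BS}. Proposition~\ref{p.ext} is a variant of the extension results of Bonatti, Crovisier and Wilkinson \cite{BCW}, and regains a derivative by convolution as they do. Our version lets the support reach the orbit and respects both flags.

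\subsection{Structure of the paper}

Sections~\ref{s.main} and~\ref{s.flex} deduce Theorems~\ref{t.main} and~\ref{t.flex} from the two propositions, which are proved in Sections~\ref{s.chart} and~\ref{s.ext}. Section~\ref{s.appl} gives two applications, and Section~\ref{s.further} lists what remains open. Throughout, $\beta\colon V\to[0,1]$ is a fixed smooth function equal to $1$ on $B(1/2)$ and to $0$ outside $B(1)$. The Hamiltonian vector field $Y$ of a function $S$ is defined by $\omega(Y,\cdot)=dS$.

\section{Proof of the conservative isotopic lemma}\label{s.main}

\begin{proof}[Idea of the proof]
A moving frame turns the path into one whose flags are constant. We interpolate along the new path, on nested shells, by conservative flows that are tangent to these flags. We then conjugate the result by a similar interpolation of the frame. The derivative of the conjugated map follows the original path. Its invariant manifolds are the images of the flat ones, so they never have to be pushed back into place.
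\renewcommand{\qedsymbol}{}
\end{proof}

\subsection{Reduction to constant flags}

Write $E^i=E^i_0$ and $F^j=F^j_0$. Let $E^+$ and $F^+$ be the largest of these subspaces, or $0$ if there is none. By (b), we have $E^i_t\cap F^j_t=0$. In the symplectic case $E^i_t$ and $F^j_t$ are isotropic, because $\omega$ is invariant and their vectors tend to zero under forward or backward iteration.

\begin{lemma}\label{l.frame}
There is a continuous family $C_t$ of $\omega$-preserving automorphisms such that $C_0=\Id$, $C_tE^i=E^i_t$ and $C_tF^j=F^j_t$.
\end{lemma}

\begin{proof}
We work in one fibre. The pairs of flags of the given dimensions whose largest members meet only at $0$ form a homogeneous space of $GL(d,\RR)$, so paths of such pairs lift to the group. In the volume-preserving case, multiply the lift by $(\det C_t)^{-1/d}$.

In the symplectic case, consider the pairs in which both flags are isotropic and the ranks in (d) are given. Gaussian elimination provides bases adapted to the two flags in which the pairing $\omega$ has a partial permutation matrix. The number of nonzero entries in each block of that matrix is determined by the ranks. Hence any two such pairs are related by an isomorphism between the sums of their largest members that preserves $\omega$. By Witt's theorem it extends to a symplectic map. So these pairs form a locally closed orbit of the symplectic group, and paths lift again.
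\end{proof}

Put
\[
G_t=C_t^{-1}A_tC_t,\qquad H_t=A_0^{-1}G_t .
\]
The cocycles $G_t$ and the automorphisms $H_t$ preserve $\omega$ and all the subspaces $E^i$, $F^j$. Moreover $H_0=\Id$, and $E^i$, $F^j$ are strong directions of $G_1$.

Let $c\ge2$ bound the norms of $A_t,C_t,G_t,H_t$ and of their inverses. By (b) and the compactness of $[0,1]$, there is $m\ge1$ such that
\begin{equation}\label{e.m}
\|G_t^m|_{E^+}\|\le1/4\quad\text{and}\quad\|G_t^{-m}|_{F^+}\|\le1/4\qquad\text{for all }t.
\end{equation}
Set $\Lambda=(2c)^{2m+4}$. We fix a chart $\Theta$ given by Proposition~\ref{p.chart}, and use it to identify a neighbourhood of $\Orb_P$ with $B(r_0)$. The constants in $O(\cdot)$ may depend on the data fixed so far, and on nothing chosen later.

\subsection{Cutting off a linear map}

\begin{lemma}\label{l.cut}
To every $\omega$-preserving automorphism $H$ close enough to $\Id$ one can associate an $\omega$-preserving $C^\infty$ diffeomorphism $[H]$ of $V$ such that:
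\begin{itemize}
\item $[H]=H$ on $B(1/4)$ and $[H]=\Id$ outside $B(1)$;
\item $H\mapsto[H]$ is continuous for the $C^1$ topology, and $[\Id]=\Id$;
\item $[H]$ preserves every $H$-invariant subspace (every isotropic one, in the symplectic case).
\end{itemize}
\end{lemma}

\begin{proof}
The linear vector field $X=\log H$ preserves $\omega$ and every $H$-invariant subspace. We build a smooth field $Y$, linear in $X$, that preserves $\omega$, equals $X$ on $B(1/2)$, vanishes outside $B(1)$ and is tangent to the required subspaces. Its time-one map is $[H]$.

In the dissipative case, take $Y=\beta X$.

In the volume-preserving case, let $\mathcal R(x)=x$ be the radial field, and take
\begin{equation}\label{e.Y}
Y=\beta X+\frac1d\Bigl((\mathcal R\beta)\,X-(X\beta)\,\mathcal R\Bigr).
\end{equation}
Since $\dv X=0$, $\dv\mathcal R=d$ and $[X,\mathcal R]=0$, we get
\[
\dv Y=X\beta+\frac1d\bigl(X\mathcal R\beta-\mathcal RX\beta-d\cdot X\beta\bigr)=0 .
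\]
The vector $Y(x)$ is a combination of $x$ and $Xx$. So $Y$ is tangent to every invariant subspace, hyperplanes included.

In the symplectic case, $X$ is the Hamiltonian field of $q(x)=\frac12\omega(Xx,x)$. Let $Y$ be that of $\beta q$. Then $Y=\beta X+qY_\beta$, where $Y_\beta$ is the Hamiltonian field of $\beta$. On an invariant isotropic subspace $q$ vanishes, so $Y=\beta X$ there.
\end{proof}

We write $[H]_\rho(x)=\rho\,[H](x/\rho)$.

\subsection{Slow interpolation}\label{ss.slow}

Let $\eta>0$ be small. We make three choices.

First, take $r>0$ so small that the following holds on $B(r)$. The maps $f^{\pm1}$ take their values in the chart, they send $E^i$ into $E^i$ and $F^j$ into $F^j$, and $\|Df^{\pm1}-A_0^{\pm1}\|\le\eta$. Moreover $\Delta^i\cap B(r)=E^i\cap B(r)$ and $\Gamma^j\cap B(r)=F^j\cap B(r)$.

Second, take $0=t_0<\dots<t_N=1$ such that, for $t\in[t_{a-1},t_a]$, the maps $[C_{t_{a-1}}^{-1}C_t]$ and $[H_{t_{a-1}}^{-1}H_t]$ are defined and have derivatives $\eta$-close to $\Id$. Then $A_t,C_t,G_t,H_t$ vary by $O(\eta)$ on each of these intervals.

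Third, take radii $\rho_0,\dots,\rho_N>0$ with $\rho_0$ much smaller than $r/\Lambda$ and $\rho_{a+1}\le\rho_a/\Lambda$. They define the shells
\[
Z_0=\{\rho_1\le|x|\le r\},\qquad Z_a=\{\rho_{a+1}\le|x|\le\rho_a\}\quad(0<a<N),\qquad Z_N=B(\rho_N).
\]
Two points of $B(r)$ whose norms differ by a factor at most $\Lambda$ lie in equal or adjacent shells.

Define
\begin{align*}
\Phi&=[C_{t_0}^{-1}C_{t_1}]_{\rho_1}\circ\dots\circ[C_{t_{N-1}}^{-1}C_{t_N}]_{\rho_N},\\
\Psi&=[H_{t_0}^{-1}H_{t_1}]_{\rho_1}\circ\dots\circ[H_{t_{N-1}}^{-1}H_{t_N}]_{\rho_N}.
\end{align*}
Both preserve $\omega$ and are the identity outside $B(\rho_1)$, so they extend to $M$. The map $\Psi$ preserves all the $E^i$ and $F^j$.

On $Z_a$, $a\geq1$, the factors of index greater than $a$ act trivially, and those of index less than $a$ act linearly. Thus $\Psi=H_{t_{a-1}}\circ[H_{t_{a-1}}^{-1}H_{t_a}]_{\rho_a}$ there, and similarly for $\Phi$. It follows that
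\begin{equation}\label{e.slow}
D\Phi=C_{t_a}+O(\eta),\qquad D\Psi=H_{t_a}+O(\eta)\qquad\text{on }Z_a,\ 0\le a\le N.
\end{equation}
Moreover $\Phi=C_{t_a}$ and $\Psi=H_{t_a}$ on $Z_a\cap B(\rho_a/4)$.

\subsection{Proof of Theorem~\ref{t.main}}

We prove slightly more than is needed here, in view of the next section.

\begin{lemma}\label{l.conj}
Let $\zeta$ be an $\omega$-preserving $C^1$ diffeomorphism of $V$ that preserves all the $E^i$ and $F^j$ and is the identity on $0$ and outside a ball of radius $O(\rho_0)$. Assume that $D\zeta(0)=H_1$ and that $D\zeta=H_{t_a}+O(\eta)$ on each $Z_a$. Put
\[
h=f\circ\zeta,\qquad g=\Phi\circ h\circ\Phi^{-1}.
\]
If $\eta$ is small enough, and then $\rho_0$ is small enough, $g$ and $\Phi$ satisfy {\rm(1)--(3)}. The thresholds do not depend on $\rho_1,\dots,\rho_N$.
\end{lemma}

\begin{proof}
We have $Dh=G_{t_a}+O(\eta)$ on $Z_a$. For small $\eta$, each of $f^{\pm1}$ and $\zeta^{\pm1}$ changes norms by a factor at most $2c$ near $0$. So, for $x\in Z_a\cap B(r/\Lambda)$, the points $h^n(x)$ with $|n|\le m$ lie in $Z_a$ or in an adjacent shell.

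\emph{The invariant manifolds.} For such $x$ we get $Dh^{\pm m}(x)=G_{t_a}^{\pm m}+O(\eta)$. By \eqref{e.m}, the restriction of $Dh^m(x)$ to $E^+$ has norm at most $1/2$. The mean value inequality in $E^+$ gives $|h^m(x)|\le|x|/2$, and hence
\begin{equation}\label{e.contr}
|h^n(x)|\le\Lambda\,2^{-\lfloor n/m\rfloor}|x|\qquad\text{for }x\in E^+\cap B(r/\Lambda),\ n\ge0 .
\end{equation}
By the choice of $r$, we have $\zeta(\Delta^i)=\Delta^i$, so $h(\Delta^i)\subset\Delta^i$. An $h$-orbit in $\Delta^i$ is an $f$-orbit until it enters $B(r/\Lambda)$, and it then tends to $0$ inside $E^i$ by \eqref{e.contr}.

Near $0$, the subspace $E^i$ is an $h$-invariant manifold tangent to the $i$-strong stable direction of $Dh(0)=G_1$. By uniqueness it is the germ of $W^{ss,i}(h)$. Therefore $\Delta^i$ is a local $i$-strong stable manifold for $h$, and $\Phi(\Delta^i)$ is one for $g$. The same argument applied to $h^{-1}=\zeta^{-1}\circ f^{-1}$ deals with $\Gamma^j$. This proves (3).

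\emph{The derivative.} We have $Dg(0)=C_1G_1C_1^{-1}=A_1$, which is (2). For $x\in Z_a\cap B(r/\Lambda)$, \eqref{e.slow} gives
\[
Dg(\Phi(x))=D\Phi(h(x))\,Dh(x)\,D\Phi(x)^{-1}=C_{t_a}G_{t_a}C_{t_a}^{-1}+O(\eta)=A_{t_a}+O(\eta).
\]
Outside a ball of radius $O(\rho_0)$ we have $g^{\pm1}=f^{\pm1}$. Inside that ball, $\|Dg^{\pm1}-Df^{\pm1}\|\le R+O(\eta)$ in the chart, and $g^{\pm1}-f^{\pm1}=O(\rho_0)$. The chart is $C^1$ and tangent to the identity along $0$. So on that ball it computes the distances between vectors of bounded length up to an error that tends to $0$ with $\rho_0$. Hence $d_{C^1}(f,g)\le R+O(\eta)+o(1)$ as $\rho_0\to0$, and (1) follows.
\end{proof}

Theorem~\ref{t.main} is the case $\zeta=\Psi$. If $f$ is $C^\infty$, then so are $\Theta$, $\Phi$, $\Psi$ and $g$. \qed

\medskip
For Remark~\ref{r.size}, take $U$ disjoint from the $K_i$. Choose $\Delta^i$ so large that each $x\in K_i$ is joined to the orbit inside $\Delta^i$ by a curve of length at most some fixed $\varrho'<\varrho$. Follow that curve from $x$ until it meets $B(\rho_1)$; this part is fixed by $\Phi$. Then continue along the image under $\Phi$ of a radius of $E^i\cap B(\rho_1)$. By \eqref{e.slow}, we get a curve in $\Phi(\Delta^i)$ of length at most $\varrho'+O(\rho_1)<\varrho$.

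\section{Prescribing the strong stable manifolds}\label{s.flex}

\begin{proof}[Idea of the proof]
We first work inside the $k$-strong stable manifold and ignore $\omega$. The shell that corresponds to the time $t_*$ can be made as thick as we like. After a small change, a power of the dynamics on that shell is a homothety. Any isotopy of the orbit space can then be spread over many fundamental domains at an arbitrarily small cost. Proposition~\ref{p.ext} turns the result into a conservative perturbation of $M$.
\renewcommand{\qedsymbol}{}
\end{proof}

We may assume that $k\ge2$. Making the path constant near its ends, we may assume that $0<t_*<1$. We keep the notation of Section~\ref{s.main}. If the path carries $(I\cup I',J)$, we choose $\Theta$ and $C_t$ for that larger pair.

Write $E=E^k$, and let $W$ be $W^{ss,k}(f)$ with its manifold topology. It is identified with $E$ near the orbit. Until the last step, all balls, shells and linear maps are restricted to $E$.

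\subsection{Transfer maps}

A \emph{contraction} of $W$ or $E$ is a $C^1$ diffeomorphism that permutes the components as $f$ does and whose iterates tend to $0$ uniformly on compact sets. We denote by $\cQ(\kappa)$ the space of nonzero orbits of a contraction $\kappa$.

Suppose that $\kappa$ coincides with a contraction $\kappa'$ outside a compact set, and with a linear contraction $G$ near $0$. Each nonzero $\kappa$-orbit is a $\kappa'$-orbit in the far past and a $G$-orbit in the far future. This defines the \emph{transfer map}
\[
T(\kappa)\colon\cQ(\kappa')\to\cQ(G).
\]
It is a $C^1$ diffeomorphism, given locally by an iterate of $\kappa$. It depends continuously on $\kappa$, as long as the compact set and the neighbourhood of $0$ are fixed.

Call a $C^1$ map $\kappa\colon W\to W$ \emph{slow} if it equals $f$ on $0$ and outside $B(\rho_0)$, and if $D\kappa=G_{t_a}+O(\eta)$ on each $Z_a$. For small $\eta$, the map $f^{-1}\circ\kappa$ is then a compactly supported local diffeomorphism of $E$, hence a diffeomorphism. The proof of \eqref{e.contr} applies to $\kappa$. So slow maps are contractions and satisfy \eqref{e.contr}.

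\subsection{The isotopy class}

Define maps of $W$ by
\[
\bar f=f+\beta(\cdot/\rho_0)\,(A_0-f),\qquad\bar\kappa=\bar f\circ\Psi .
\]
Since $|f(x)-A_0x|\le\eta|x|$ on $B(r)$, we have $D\bar f=A_0+O(\eta)$ there. So $\bar\kappa$ is slow. It equals $G_1$ near $0$, and has a transfer map $T(\bar\kappa)\colon\cQ\to\cQ(G_1)$.

\begin{lemma}\label{l.class}
The isotopy class of $T(\bar\kappa)$ does not depend on the choices of Section~\ref{ss.slow}.
\end{lemma}

\begin{proof}
For $s\in[-1,0]$, put $\bar\kappa_s=f+(1+s)\beta(\cdot/\rho_0)(A_0-f)$. For $s\in[0,1]$, put $\bar\kappa_s=\bar f\circ\Psi_s$, where $\Psi_s$ is defined like $\Psi$ with each $t_a$ replaced by $\min(t_a,s)$. Each $\bar\kappa_s$ is slow for the path stopped at time $\max(s,0)$. So this is a continuous family of contractions from $f$ to $\bar\kappa$, all equal to $f$ outside $B(\rho_0)$. On a fixed neighbourhood of $0$, the map $\bar\kappa_s$ equals $f+(1+s)(A_0-f)$ if $s\le0$, and $G_s$ if $s\ge0$. These germs do not depend on the choices.

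Let $\bar\kappa'_s$ be the family given by other choices. Send the past of each $\bar\kappa_s$-orbit to the past of the $\bar\kappa_s'$-orbit that has the same future. This is a diffeomorphism of $\cQ$, continuous in $s$. It is the identity for $s=-1$, and it is $T(\bar\kappa')^{-1}\circ T(\bar\kappa)$ for $s=1$.
\end{proof}

Let $\mathcal T$ be this isotopy class of diffeomorphisms. Let $\Sigma_1$ be the flag in $\cQ(G_1)$ defined by the strong stable directions of $G_1$ with dimensions in $I'$. We put
\[
\cC=\{S^{-1}(\Sigma_1): S\in\mathcal T\}.
\]
If the path carries $(I\cup I',J)$, then $\bar f$ and $\Psi$ preserve the subspaces $E^l$, $l\in I'$, near $0$. Then $T(\bar\kappa)$ sends the flag of $f$ to $\Sigma_1$, which proves the last assertion of Theorem~\ref{t.flex}.

\subsection{Realizing an isotopy}

\begin{lemma}\label{l.real}
Let $G'$ be a linear contraction of $E$ such that $(G')^\nu=\lambda_0\Id$ for some multiple $\nu$ of $p$ and some $\lambda_0\in(0,1)$. Let $\theta\in\Diff^1_0(\cQ(G'))$ and $\eta,\sigma>0$. Then there is a contraction $\kappa$ of $E$, equal to $G'$ outside a compact subset of $B(\sigma)\setminus0$, such that $\|D\kappa-G'\|\le\eta$ and $T(\kappa)=\theta$.
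\end{lemma}

\begin{proof}
Cutting an isotopy into short pieces, write $\theta=\theta_n\circ\dots\circ\theta_1$, where each $\theta_j$ is as $C^1$-close to the identity as we wish. Let $\tilde\theta_j$ be the lift of $\theta_j$ to $E\setminus0$ that is close to the identity. It commutes with $G'$, and therefore with the homothety of ratio $\lambda_0$. So, given $\varepsilon>0$, we may assume that
\[
|\tilde\theta_j(x)-x|\le\varepsilon|x|,\qquad\|D\tilde\theta_j(x)-\Id\|\le\varepsilon\qquad\text{for all }x\in E\setminus0 .
\]
For $\sigma_j>0$, put $\zeta_j(x)=x+\beta(x/\sigma_j)\bigl(\tilde\theta_j(x)-x\bigr)$. Then $\|D\zeta_j-\Id\|$ is bounded by a constant times $\varepsilon$. So $\zeta_j$ is a diffeomorphism of $E\setminus0$ that extends to a homeomorphism of $E$. It is the identity outside $B(\sigma_j)$ and equals $\tilde\theta_j$ on $B(\sigma_j/2)\setminus 0$.

Take $\sigma\gg\sigma_1\gg\dots\gg\sigma_n$, and put $\zeta=\zeta_n\circ\dots\circ\zeta_1$ and $\kappa=\zeta\circ G'\circ\zeta^{-1}$. At scales comparable to $\sigma_j$ we have $\zeta=\zeta_j\circ\tilde\theta_{j-1}\circ\dots\circ\tilde\theta_1$. Since the lifts commute with $G'$, we get $\kappa=\zeta_j\circ G'\circ\zeta_j^{-1}$ there. At all other scales, and in particular near $0$, we get $\kappa=G'$. Thus $\|D\kappa-G'\|\le\eta$ if $\varepsilon$ is small. Finally, the $\kappa$-orbits are the images under $\zeta$ of the $G'$-orbits, and $\zeta$ is the identity far from $0$ and a lift of $\theta$ near $0$. So $T(\kappa)=\theta$.
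\end{proof}

\subsection{Proof of Theorem~\ref{t.flex}}

Fix $\Sigma\in\cC$, and $S\in\mathcal T$ such that $S(\Sigma)=\Sigma_1$. Make the choices of Section~\ref{ss.slow}, with $t_*=t_b$ for some $0<b<N$. Let $G$ be the restriction of $G_{t_b}$ to $E$.

\emph{Step 1: a homothetic shell.} There is a linear contraction $G'$ of $E$ with $\|G'-G\|\le\eta$ that satisfies the hypothesis of Lemma~\ref{l.real} (compare \cite[\S4.1]{BCF}). Indeed, let $\mu$ be the common modulus of the eigenvalues of $G$. Put $G^p$ in real block triangular form, grouping equal real eigenvalues in pairs. All the diagonal blocks are then $2\times2$ with determinant $\mu^2$, except for at most one block $(\mu)$ and one block $(-\mu)$. Perturb the $2\times2$ blocks, keeping their determinants, so that their eigenvalues become non-real and pairwise distinct, with arguments in $\pi\mathbb Q$. The new first return map is diagonalizable and has a scalar power. It is obtained by a small change of one of the $p$ maps that form $G$.

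For $\lambda\in(0,1]$, replace $\rho_a$ by $\lambda\rho_a$ for all $a>b$, and let $\bar\kappa^\lambda$ be the corresponding map $\bar\kappa$. It equals $G$ on the shell $\lambda\rho_{b+1}\le|x|\le\rho_b/4$. Put
\[
\kappa^\lambda(x)=\bar\kappa^\lambda(x)+\Bigl(\beta\bigl(4x/\rho_b\bigr)-\beta\bigl(x/(2\lambda\rho_{b+1})\bigr)\Bigr)(G'-G)x .
\]
The added term is supported in that shell and has derivative $O(\eta)$. So $\kappa^\lambda$ is slow for the new radii, and it equals $G'$ on the shell
\[
Y_\lambda=\{2\lambda\rho_{b+1}\le|x|\le\rho_b/8\}.
\]
Multiplying the added term by a parameter in $[0,1]$ joins $\bar\kappa^\lambda$ to $\kappa^\lambda$ through slow maps. By Lemma~\ref{l.class}, we get $T(\kappa^\lambda)\in\mathcal T$.

\emph{Step 2: the transfer map.} Let $\kappa_{\rm out}$ be the map of $W$ equal to $\kappa^1$ outside $B(\rho_b/8)$ and to $G'$ inside. Let $\kappa_{\rm in}$ be the map of $E$ equal to $\kappa^1$ on $B(2\rho_{b+1})$ and to $G'$ outside. Both are contractions, by the proof of \eqref{e.contr}. Their transfer maps are
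\[
T_{\rm out}\colon\cQ\to\cQ(G'),\qquad T_{\rm in}\colon\cQ(G')\to\cQ(G_1).
\]
The map $\kappa^\lambda$ equals $\kappa_{\rm out}$ outside $B(2\lambda\rho_{b+1})$, and equals $x\mapsto\lambda\kappa_{\rm in}(x/\lambda)$ on $B(\rho_b/8)$.

Let $\lambda$ be a high power of $\lambda_0$. The homothety of ratio $\lambda$ is a power of $G'$, so it acts trivially on $\cQ(G')$. On $\cQ(G_1)$ it induces a diffeomorphism $m_\lambda$ that preserves $\Sigma_1$ and is isotopic to the identity. By \eqref{e.contr} and the bound on $D\kappa^\lambda$, an orbit can neither jump over the thick shell $Y_\lambda$ nor cross it outwards. Therefore
\[
T(\kappa^\lambda)=m_\lambda\circ T_{\rm in}\circ T_{\rm out}.
\]
In particular $T_{\rm in}\circ T_{\rm out}\in\mathcal T$, so that
\[
\theta=T_{\rm in}^{-1}\circ S\circ T_{\rm out}^{-1}\in\Diff^1_0(\cQ(G')).
\]
Note that $\theta$ does not depend on $\lambda$. Lemma~\ref{l.real} gives a perturbation of $G'$ with transfer map $\theta$, supported in a compact shell far inside $B(\rho_b/8)$. Now fix the power $\lambda$ of $\lambda_0$ so small that this shell is also far outside $B(2\lambda\rho_{b+1})$. Insert the perturbation in $\kappa^\lambda$, and call the result $\kappa$. It is slow, it equals $G_1$ near $0$, and for the same reason as above
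\[
T(\kappa)=m_\lambda\circ T_{\rm in}\circ\theta\circ T_{\rm out}=m_\lambda\circ S .
\]
Hence $T(\kappa)$ sends $\Sigma$ to $\Sigma_1$.

\emph{Step 3: back to $M$.} Let $\Phi$ and $\Psi$ be built with the final radii. The maps $\kappa$ and $f\circ\Psi$ of $W$ are both slow, and both have derivative $G_1$ at $0$. So $\xi=(f\circ\Psi)^{-1}\circ\kappa$ is a diffeomorphism of $E$, supported in $B(\rho_0)$, with $D\xi(0)=\Id$. The points $x$ and $\xi(x)$ lie in equal or adjacent shells, which gives $D\xi=\Id+O(\eta)$.

Let $\tilde\xi$ be the extension given by Proposition~\ref{p.ext}. By \eqref{e.slow}, the map $\zeta=\Psi\circ\tilde\xi$ satisfies the hypotheses of Lemma~\ref{l.conj}, with constants independent of $\eta$, $\lambda$ and $\theta$. So, if $\eta$ and $\rho_0$ were taken small enough, $g=\Phi\circ h\circ\Phi^{-1}$ satisfies (1)--(3), where $h=f\circ\zeta$.

On $\Delta^k$ we have $h=\kappa$. Since $\kappa=G_1$ near $0$, the germ of $W^{ss,l}(h)$ is the $l$-strong stable direction of $G_1$ for each $l\in I'$. We may assume that $B(\Lambda\rho_0)\subset U$. Let $x\in\Delta^k\setminus U$. By \eqref{e.contr}, the backward $\kappa$-orbit of $x$ in $W$ avoids $B(\rho_0)$, so it is the backward $f$-orbit of $x$. As $\Phi(x)=x$, we obtain
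\[
x\in W^{ss,l}(g)\iff x\in W^{ss,l}(h)\iff T(\kappa)(\pi(x))\in\Sigma_1^l\iff\pi(x)\in\Sigma^l .
\]
This is (4). \qed

\section{Proof of the straightening proposition}\label{s.chart}

We work near one point of the orbit, and write $V$ for its tangent space. By the theorems of Darboux and Moser, we may start from a smooth $\omega$-preserving chart tangent to the identity. The local strong manifolds become two flags of $C^1$ submanifolds of $V$, tangent at $0$ to the $E^i$ and the $F^j$. All the maps below are defined near $0$.

\subsection{The dissipative and volume-preserving cases}

Choose linear coordinates $z_1,\dots,z_d$ in which $E^i$ is spanned by the first $i$ basis vectors and $F^j$ by the last $j$. We treat the dimensions $i\in I$ in decreasing order.

Suppose that the stable manifolds of dimension greater than $i$ are already flat. Let $i'$ be the next dimension in $I$, or $d$ if there is none. The manifold of dimension $i$ is the graph of a $C^1$ map $\gamma$ from $E^i$ to the span of the basis vectors of indices $i+1,\dots,i'$, with $\gamma(0)=0$ and $D\gamma(0)=0$. The shear $z\mapsto z-\gamma(z_1,\dots,z_i)$ flattens it and preserves the larger flat manifolds. This shear has Jacobian $1$ and is tangent to the identity.

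Then treat $j\in J$ in the same way, using the last coordinates. The new shears fix $E^+$ pointwise, because these coordinates vanish on $E^+$.

Let $e$ be the inverse of the composition of all the shears. It preserves volume, is tangent to the identity, is as smooth as the manifolds, and maps each $E^i$ and $F^j$ into the corresponding manifold. Unless $\omega$ is symplectic, we take $\Theta=e$.

\subsection{The symplectic case}

We look for a symplectic map that coincides with $e$ on $E^+\cup F^+$. The manifolds $e(E^+)$ and $e(F^+)$ are isotropic, since their tangent vectors tend to zero under forward or backward iteration.

Let $\psi=\frac12(\Id+e)$, which is a local $C^1$ diffeomorphism. Let $\mathcal N$ be the image under $\psi$ of the union of two small closed balls of $E^+$ and $F^+$ centred at $0$. It consists of two $C^1$ discs that meet only at $0$. Define a field of covectors of $V$ along $\mathcal N$ by
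\[
\alpha(\psi(x))=\omega\bigl(e(x)-x,\ \cdot\ \bigr).
\]
On each disc, $\alpha$ is $C^1$, with $\alpha(0)=0$ and $D\alpha(0)=0$.

\begin{lemma}\label{l.whitney}
There is a $C^2$ function $S$ near $0$ such that $D^2S(0)=0$ and $dS=\alpha$ at the points of $\mathcal N$. It can be taken $C^\infty$ if $e$ is.
\end{lemma}

\begin{proof}
Let $x,v,w$ lie all in $E^+$ or all in $F^+$. Using the isotropy of the subspace and of its image under $e$, we compute at $\psi(x)$:
\begin{equation}\label{e.sym}
\bigl(D\alpha\,(D\psi\,v)\bigr)(D\psi\,w)=\tfrac12\,\omega(De\,v-v,\ De\,w+w)=\tfrac12\bigl(\omega(De\,v,w)+\omega(De\,w,v)\bigr).
\end{equation}
This is symmetric in $v$ and $w$, which has two consequences.

First, the restriction of $\alpha$ to each disc is exact. Indeed, it has the form $\sum_n\alpha_n\,d\psi_n$ with $C^1$ functions $\alpha_n,\psi_n$ of the parameter $x$. Stokes' formula holds for such forms, by smoothing, and $\sum_n d\alpha_n\wedge d\psi_n=0$ by \eqref{e.sym}. Let $S\colon\mathcal N\to\RR$ be the primitive that vanishes at $0$.

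Second, at each point $y$ of a disc there is a unique symmetric bilinear form $\Xi(y)$ on $V$ that satisfies $\Xi(y)(u,\cdot)=D\alpha(y)u$ for all tangent vectors $u$ and vanishes on pairs of normal vectors. It is continuous on each disc and zero at the origin. So it is continuous on $\mathcal N$.

Since $E^+\cap F^+=0$, any two points $y,y'\in\mathcal N$ are joined in $\mathcal N$ by a piecewise $C^1$ curve $\gamma$ of length at most a constant times $|y'-y|$. (The curve passes through $0$ if they lie on different discs.) Integrating $\Xi(\gamma)(\dot\gamma,\cdot)$ along it, we get
\[
\alpha(\gamma(s))=\alpha(y)+\Xi(y)\bigl(\gamma(s)-y,\cdot\bigr)+o(|y'-y|)
\]
for all $s$. Integrating $\alpha(\gamma)\dot\gamma$, and using the symmetry of $\Xi(y)$, we then get
\[
S(y')=S(y)+\alpha(y)(y'-y)+\tfrac12\,\Xi(y)(y'-y,y'-y)+o(|y'-y|^2).
\]
Both remainders are uniform on $\mathcal N$. These are the hypotheses of Whitney's extension theorem \cite{Wh}, which provides a $C^2$ function with $2$-jet $(S,\alpha,\Xi)$ along $\mathcal N$.

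If $e$ is $C^\infty$, we can give a formula instead. Let $\tilde\alpha=\psi^*\alpha$, a covector field along $E^+\cup F^+$. Write points as $x+y$, with $x\in E^+$ and $y$ in a complement of $E^+$ that contains $F^+$. Put
\[
S_E(x+y)=\int_0^x\tilde\alpha+\tilde\alpha(x)y .
\]
Then $dS_E=\tilde\alpha$ along $E^+$. Since $\tilde\alpha$ vanishes to first order at $0$, we have $dS_E=0$ along $F^+$ and $D^2S_E(0)=0$. Define $S_F$ symmetrically, and take $S=(S_E+S_F)\circ\psi^{-1}$.
\end{proof}

Let $Y$ be the Hamiltonian field of $S$. It is $C^1$, and $DY(0)=0$. So
\[
\Theta=\bigl(\Id+\tfrac12Y\bigr)\circ\bigl(\Id-\tfrac12Y\bigr)^{-1}
\]
is a local $C^1$ diffeomorphism tangent to the identity. At any point, $X=DY$ satisfies $\omega(Xv,w)+\omega(v,Xw)=0$. Hence $\Id+\frac12X$ and $\Id-\frac12X$ pull $\omega$ back to the same form, and $\Theta$ is symplectic.

For $x\in E^+\cup F^+$ near $0$, we have $Y(\psi(x))=e(x)-x$. Thus $\Id-\frac12Y$ sends $\psi(x)$ to $x$, and $\Id+\frac12Y$ sends it to $e(x)$. So $\Theta(x)=e(x)$, which proves Proposition~\ref{p.chart}. \qed

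\section{Proof of the extension proposition}\label{s.ext}

We again work in one fibre, and constants depend only on the two flags. Choose linear coordinates in which each $E^i$ is spanned by the first $i$ basis vectors $e_1,\dots,e_i$. In the symplectic case, take them of the form $z_1,\dots,z_{d/2},y_1,\dots,y_{d/2}$, with $\omega=\sum dz_j\wedge dy_j$. For a point $z$, let $x=(z_1,\dots,z_k)\in E^k$ be its projection.

Fix a smooth function $\chi$ on $V\setminus0$, homogeneous of degree $0$ and equal to $1$ near $E^k\setminus0$. We take it supported in a cone around $E^k$ so narrow that it misses $F^+\setminus 0$ and that $|z-x|\le|x|/2$ on it.

\subsection{Regaining a derivative}

Let $\varphi$ be a smooth function of integral $1$ supported in the unit ball of $E^k$. For a $C^1$ function $u$ on $E^k$ and $s\in\RR$, put
\[
\hat u(x,s)=s\int u(x+sw)\,\varphi(w)\,dw .
\]
Integration by parts gives
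\[
\partial_{x_j}\hat u=-\int u(x+sw)\,\partial_j\varphi(w)\,dw,\qquad
\partial_s\hat u=\int u(x+sw)\,\bigl(\varphi-\dv(w\varphi)\bigr)(w)\,dw .
\]
So $\hat u$ is $C^2$. At $s=0$, we have $\hat u=0$ and $\partial_s\hat u=u$.

Assume that $u$ is supported in $B(\rho)$, with $u(0)=0$ and $Du(0)=0$. Let $\epsilon(x)$ be the supremum of $\|Du\|$ on the ball of radius $2|x|$. For $|s|\le|x|/2$ and $n=0,1,2$, the formulas above bound the derivatives of order $n$ of $\hat u$ by a constant times $\epsilon(x)|x|^{2-n}$. The derivatives of order $n$ of $\chi$ are bounded by a constant times $|z|^{-n}$.

Now let $s$ be any coordinate other than $z_1,\dots,z_k$. Since $\epsilon(x)\to0$ as $x\to0$, the function $\chi(z)\hat u(x,s)$ is $C^2$ on all of $V$, with zero $2$-jet at the origin. Its second derivatives are bounded by a constant times $\sup\|Du\|$. It is supported in a ball of radius a constant times $\rho$.

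\subsection{Extending vector fields}

Let $v=(v_1,\dots,v_k)$ be a $C^1$ vector field on $E^k$, supported in $B(\rho)$, with $v(0)=0$ and $Dv(0)=0$. We define a $C^1$ field $Y(v)$ on $V$ that preserves $\omega$, equals $v$ on $E^k$, and is tangent to every $E^i$.

In the dissipative case, take $Y(v)(z)=\chi(z)v(x)$.

In the volume-preserving case we have $k<d$, since $E^k$ is contracted. Put $S_j=\chi(z)\,\hat v_j(x,z_{k+1})$ and
\[
Y(v)=\sum_{j=1}^k\bigl(\partial_{z_{k+1}}S_j\;e_j-\partial_{z_j}S_j\;e_{k+1}\bigr).
\]
This field has zero divergence and equals $v$ on $E^k$. Its values lie in the span of $e_1,\dots,e_{k+1}$, which is contained in $E^i$ for every $i>k$.

In the symplectic case, let $Y(v)$ be the Hamiltonian field of $\chi(z)\sum_{j\le k}\hat v_j(x,y_j)$. On the Lagrangian subspace $\{y=0\}$, which contains every $E^i$, it equals $\chi(z)v(x)\in E^k$.

In all three cases, $Y(v)$ is linear in $v$, vanishes on $F^+$, and has zero derivative at $0$. Its derivative is bounded by a constant times $\sup\|Dv\|$, and it is supported in a ball of radius a constant times $\rho$.

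\subsection{End of the proof}

For $\eta\le1/2$, the maps $\xi_\tau=\Id+\tau(\xi-\Id)$, $\tau\in[0,1]$, are diffeomorphisms of $E^k$. They form the flow of the time-dependent field $v_\tau=(\xi-\Id)\circ\xi_\tau^{-1}$. This field is supported in $B(\rho)$ and is continuous in $\tau$ for the $C^1$ topology. It satisfies $v_\tau(0)=0$, $Dv_\tau(0)=0$ and $\|Dv_\tau\|\le2\eta$.

Let $\tilde\xi$ be the time-one map of $Y(v_\tau)$. It is a $C^1$ diffeomorphism that extends $\xi$, preserves the $E^i$, fixes $F^+$ pointwise, and has the required support. The variational equation shows that it preserves $\omega$, that $D\tilde\xi(0)=\Id$, and that $\|D\tilde\xi-\Id\|\le c_0\eta$. This proves Proposition~\ref{p.ext}. \qed

\section{Examples of applications}\label{s.appl}

We use the following result on cocycles \cite[\S4.2]{BCF}. Given $d$, a bound $C$ and $\varepsilon>0$, there is $N$ with this property. Every cocycle in $GL(d,\RR)$ or $SL(d,\RR)$, and every hyperbolic cocycle in $Sp(d,\RR)$, that is bounded by $C$ and has period at least $N$ is the origin of a path of radius less than $\varepsilon$ in the same group, along which the moduli of the eigenvalues are constant, and at the end of which the eigenvalues are real.

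By compactness of $M$, the tangent spaces have bases of uniformly bounded distortion in which $\omega$ is standard. So this result applies uniformly to the periodic orbits of $f$.

In both corollaries, $I$ and $J$ are the sets of all strong stable and strong unstable dimensions of the orbit for $f$, and $U$, $\Delta^i$, $\Gamma^j$ are arbitrary. The first is the conservative form of \cite[Theorem 2]{G1}.

\begin{corollary}\label{c.real}
Given $f\in\Diff^1_\omega(M)$ and $\varepsilon>0$, there is $N$ such that the following holds for every periodic point $P$ of period at least $N$, assumed hyperbolic in the symplectic case. There is $g\in\Diff^1_\omega(M)$ that satisfies {\rm(1)} and {\rm(3)} with $\delta=\varepsilon$, and for which the eigenvalues of $P$ are real and have the same moduli as for $f$.
\end{corollary}

\begin{proof}
Along the path above the moduli are constant, so all the strong directions persist. Apply Theorem~\ref{t.main}.
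\end{proof}

\begin{corollary}\label{c.strong}
Given $f\in\Diff^1_\omega(M)$ and $\varepsilon>0$, there is $N$ such that the following holds. Let $P$ have period at least $N$, and be hyperbolic in the symplectic case. Assume that it has a $2$-strong stable direction with non-real eigenvalues. Let $X\subset W^{ss,2}(f)\setminus\Orb_P$ be finite. Then there is $g\in\Diff^1_\omega(M)$ that satisfies {\rm(1)} and {\rm(3)} with $\delta=\varepsilon$, and such that $X\subset W^{ss,1}(g)$.
\end{corollary}

\begin{proof}
Follow the same path, with radius less than $\varepsilon/2$. At its end, the first return map is triangular in some basis of the strong stable plane. Compose it with $\omega$-preserving maps close to the identity that act as $\operatorname{diag}(e^{-s},e^{s})$ in that basis, for small $s\ge0$. This separates the two moduli and closes no other gap. The whole path carries $(I,J)$, with $k=2$, $t_*=0$ and $I'=\{1\}$.

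The surface $\cQ$ is connected, so $\Diff^1_0(\cQ)$ acts transitively on its finite subsets of any given cardinality. Hence some flag in $\cC$ contains $\pi(X)$. Enlarge $\Delta^2$ and shrink $U$ so that $X\subset\Delta^2\setminus U$, and apply Theorem~\ref{t.flex}.
\end{proof}

In particular, take $x\in W^{ss,2}(f)\cap W^{uu,j}(f)$ outside the orbit, with $\Gamma^j$ containing $x$. Then $x$ becomes a point of $W^{ss,1}(g)\cap W^{uu,j}(g)$. The strong homoclinic connection is thus created at a chosen point, by a conservative perturbation supported arbitrarily close to the periodic orbit.

\section{Further remarks and questions}\label{s.further}

The definitions and the radius are symmetric under inversion. So Theorem~\ref{t.flex}, applied to $f^{-1}$, prescribes strong unstable manifolds and preserves the stable ones.

A conservative perturbation that pushes an invariant hypersurface to a given position has to satisfy a condition on the enclosed volume. Our construction never meets that condition, because the field \eqref{e.Y} is tangent to the invariant hyperplanes and the map $\Phi$ acts by conjugation. This is why codimension one needs no separate treatment.

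Some questions are not settled here. Theorem~\ref{t.flex} needs all the gaps inside $E^k_t$ to close at the same time. We do not know whether it is enough that each of them closes at some time, nor what can be prescribed between two persistent gaps. The perturbation it produces is only $C^1$, even when $f$ is smooth. Finally, we have not treated vector fields.

\end{document}
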